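\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Law}{\mathscr L}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A Direct Proof of the Entropy Estimate for Degenerate SDEs and Nonlinear Kinetic Fokker-Planck Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We give a short proof of the entropy estimate of Qian, Ren and Wang for two stochastic Hamiltonian systems with different initial distributions, drifts and noise coefficients. The two systems are joined by a line segment, and the law is differentiated along it by integration by parts. No Harnack inequality, Fisher information bound or bi-coupling is needed. As a consequence, the entropy-cost inequality for the distribution dependent system holds with the optimal factor $t^{-(2k+3)}$, where $k$ is the Kalman index. The exponential ergodicity in entropy follows.

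\section{Introduction}

Two diffusion processes with different noise coefficients usually have mutually singular laws on path space. Girsanov's theorem therefore does not directly bound the relative entropy of their time marginals. For non-degenerate noise, such bounds were obtained by Bogachev, R\"ockner and Shaposhnikov \cite{BRS} and, through a bi-coupling argument, by Ren and Wang \cite{RW23}. For stochastic Hamiltonian systems with a linear degenerate equation, entropy-cost inequalities are proved in \cite{GW,RW21}, and in \cite{HW} for distribution dependent noise. Qian, Ren and Wang \cite{QRW} treated a nonlinear degenerate equation. The purpose of this paper is to prove their result in a simpler way.

The relative entropy of two probability measures on $\R^d$ is $\Ent(\mu|\nu)=\mu(\log\frac{\dd\mu}{\dd\nu})$ if $\mu\ll\nu$, and $\infty$ otherwise. By the Donsker--Varadhan formula (see \cite[Lemma 1.4.3]{DE}) and approximation,
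\begin{equation}\label{DV}
\Ent(\mu|\nu)=\sup_{g\in C_b^2(\R^d)}\big\{\mu(g)-\log\nu(\e^g)\big\}.
\end{equation}
In particular, $\Ent$ is jointly convex and weakly lower semicontinuous. We write $\Law_\xi$ for the law of $\xi$, and $(\mathscr P_2,\W_2)$ for the Wasserstein space of probability measures with finite second moment.

To describe the results, consider the following system for $X_t=(Y_t,V_t)\in\R^{d_1}\times\R^{d_2}$, whose laws solve a nonlinear kinetic Fokker-Planck equation:
\[
\dd Y_t=\{AY_t+BV_t+b(X_t)\}\dd t,\qquad
\dd V_t=Z(X_t,\Law_{X_t})\dd t+\sigma(\Law_{X_t})\dd W_t.
\]
Suppose that $(A,B)$ satisfies Kalman's condition with index $k$, and that the assumptions of Section 4 hold. Let $P_t^*\mu$ be the law of $X_t$ when $\Law_{X_0}=\mu$. Theorem \ref{T4} gives the following.
\begin{itemize}
\item For $t\in(0,T]$ we have $\Ent(P_t^*\mu|P_t^*\nu)\le Ct^{-(2k+3)}\W_2(\mu,\nu)^2$. The exponent in \cite[Theorem 4.1]{QRW} is $(4k+2)(4k+3)$, or $(4k+1)(4k+3)$ when $Z$ does not depend on $Y$.
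\item Exponential contraction in $\W_2$ implies exponential ergodicity in entropy.
\end{itemize}
Both follow at once from Theorem \ref{T3}, which compares two systems with frozen coefficients and strengthens \cite[Corollary 3.2]{QRW}. Remarks \ref{R3} and \ref{R4} make the comparison precise.

The proof in \cite{QRW} has five components: an abstract entropy inequality, the bi-coupling argument, a Harnack inequality with power, a Fisher information bound from Malliavin calculus, and an exponential moment estimate for the distance between two solutions. We replace them with one formula,
\[
\frac{\dd}{\dd r}\E f(X^r_t)=\E[f(X_t^r)S_r],
\]
where $X^r$ interpolates between the two systems. The weight $S_r$ is a bounded random variable plus a combination, with bounded coefficients, of $d_1+1$ It\^o integrals of bounded quadratic variation. It is therefore sub-Gaussian, and this alone bounds the entropy.

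Several ingredients come from earlier work. The splitting of the noise is due to Huang and Wang \cite{HW}. Integration by parts through Girsanov's theorem is Bismut's \cite{Bi}. The control directions, and the way \eqref{acc} gives an invertible matrix, come from Wang and Zhang \cite{WZ}; they bound the moments of their weight in the nonlinear case and its exponential moments in the linear case. Lemma \ref{L2} is a form of the argument in \cite{ATW} and \cite[Proposition 4.1]{GW}, in which an exponent varies along a path. The bound on $Q^{-1}$ in Lemma \ref{LG} goes back to Seidman \cite{Se}. What we add is the interpolation of all the data at once, and a weight which stays sub-Gaussian for nonlinear $b$.

Section 2 bounds the entropy along a family of laws. Sections 3 and 4 apply the bound to stochastic Hamiltonian systems and to the distribution dependent model. Section 5, which is not used elsewhere, recovers the abstract inequality \cite[Theorem 2.1]{QRW} and its corollary in a few lines.

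\section{Entropy estimate along a family of laws}

Let $(X^r)_{r\in[0,1]}$ be random variables in $\R^d$, and let $\kappa\ge0$. We make the following assumption.
\begin{enumerate}
\item[$(A)$] There are random variables $S_r$ with $\|S_r\|_{L^p}\le\kappa\sqrt p$ for all $p\ge2$, such that for every $f\in C_b^1(\R^d)$ the function $r\mapsto\E f(X^r)$ is continuous on $[0,1]$ and
\[
\frac{\dd}{\dd r}\E f(X^r)=\E[f(X^r)S_r],\qquad r\in(0,1).
\]
\end{enumerate}

\begin{lem}\label{L2}
If $(A)$ holds, then $\Ent(\Law_{X^0}|\Law_{X^1})\le8\kappa^2$.
\end{lem}

\begin{proof}
Taking $f=1$ gives $\E S_r=0$. Let $S_r'$ be an independent copy of $S_r$. By Jensen's inequality and $(2m)!\ge m!\,m^m$,
\[
\E\e^{-rS_r}\le\E\e^{r(S_r'-S_r)}\le1+\sum_{m\ge1}\frac{(2r\kappa)^{2m}(2m)^m}{(2m)!}\le\e^{8\kappa^2r^2}.
\]
For $g\in C_b^2(\R^d)$ put $\Lambda(r)=\E\e^{rg(X^r)}$ and $\rho=\e^{rg(X^r)}/\Lambda(r)$. By $(A)$ we have $\Lambda'/\Lambda=\E[\rho\,(g(X^r)+S_r)]$. Jensen's inequality for the probability measure $\rho\,\dd\mathbb P$ then gives
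\[
r^2\frac{\dd}{\dd r}\frac{\log\Lambda(r)}r=\E[\rho(\log\rho+rS_r)]
=-\E\Big[\rho\log\frac{\e^{-rS_r}}{\rho}\Big]\ge-\log\E\e^{-rS_r}\ge-8\kappa^2r^2.
\]
Since $r^{-1}\log\Lambda(r)\to\E g(X^0)$ as $r\downarrow0$, we obtain $\E g(X^0)-\log\E\e^{g(X^1)}\le8\kappa^2$. Now apply \eqref{DV}.
\end{proof}

\section{Stochastic Hamiltonian system}

\subsection{The main estimate}

Fix $T>0$. For $i=0,1$, let $X^i=(Y^i,V^i)\in\R^{d_1}\times\R^{d_2}$ solve
\begin{equation}\label{SDE}
\begin{cases}
\dd Y_s^i=\{AY_s^i+BV_s^i+b_i(s,X_s^i)\}\dd s,\\
\dd V_s^i=Z_i(s,X_s^i)\dd s+\sigma_i(s)\dd W_s,\qquad s\in[0,T],
\end{cases}
\end{equation}
where $W$ is a $d_2$-dimensional Brownian motion and the coefficients are measurable. Let $P_t^{i,\mu}$ be the law of $X_t^i$ when $\Law_{X_0^i}=\mu$, and let $a_i=\frac12\sigma_i\sigma_i^*$. For $x=(x^{(1)},x^{(2)})$, the derivatives in the two components are denoted by $\nabla^{(1)}$ and $\nabla^{(2)}$. Put
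\[
\|g\|_{s,\infty}=\sup_x|g(s,x)|,\qquad \|g\|_{s,1}=\|g\|_{s,\infty}+\|\nabla g\|_{s,\infty}.
\]
We assume the following, for some constants $K,\lambda>0$, $\delta\in(0,1)$ and some integer $0\le k\le d_1-1$.
\begin{enumerate}
\item[$(B)$] 1) $\operatorname{Rank}[B,AB,\dots,A^kB]=d_1$. Either $k=0$, or $b_0$ and $b_1$ do not depend on $x^{(1)}$.

2) The maps $b_i(s,\cdot)$, $\nabla b_i(s,\cdot)$ and $Z_i(s,\cdot)$ are $K$-Lipschitz, and
\begin{equation}\label{acc}
\la\nabla^{(2)}b_i(s,x)B^*w,w\ra\ge-\delta|B^*w|^2,\qquad w\in\R^{d_1}.
\end{equation}

3) The functions $b_i(\cdot,0)$, $Z_i(\cdot,0)$ and $\sigma_i$ are bounded, and $a_i\ge\lambda^2I$.
\end{enumerate}
Below, $C$ denotes constants depending only on $A,B,K,\lambda,\delta$ and $T$. We write $\hat b=b_1-b_0$ and $\hat Z=Z_1-Z_0$.

\begin{thm}\label{T3}
Assume $(B)$. For all $t\in(0,T]$ and $\mu,\nu\in\mathscr P_2$,
\begin{align*}
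\Ent(P_t^{0,\mu}|P_t^{1,\nu})\le{}&\frac C{t^{2k+3}}\bigg\{\W_2(\mu,\nu)^2+\Big(\int_0^t\|\hat b\|_{s,1}\dd s\Big)^2\bigg\}\\
&+\frac C{t^{2k+1}}\int_0^t\|a_1(s)-a_0(s)\|^2\dd s+C\int_0^t\|\hat Z\|_{s,\infty}^2\dd s.
\end{align*}
\end{thm}

The theorem will be reduced to the case where the noise is $\lambda W$ plus a deterministic path. Fix $t$, and let $\mathscr C=C([0,t];\R^{d_2})$ with the uniform norm. Given $y^0,y^1\in\R^{d_1}$ and $N^0,N^1\in\mathscr C$, put $\hat N=N^1-N^0$ and
\[
(y^r,N^r,b_r,Z_r)=(1-r)(y^0,N^0,b_0,Z_0)+r(y^1,N^1,b_1,Z_1),\qquad r\in[0,1].
\]
Let $X^r=(Y^r,V^r)$ solve
\begin{equation}\label{INT}
\begin{cases}
Y_s^r=y^r+\int_0^s\{AY_l^r+BV_l^r+b_r(l,X_l^r)\}\dd l,\\
V_s^r=N_s^r+\int_0^sZ_r(l,X_l^r)\dd l+\lambda W_s.
\end{cases}
\end{equation}

\begin{prp}\label{P}
Assume $(B)$, and let $b_i,Z_i$ be smooth in $x$ with bounded derivatives of all positive orders. Suppose that
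\[
\varepsilon:=|y^1-y^0|+t\|\hat N\|_\infty+\int_0^t\|\hat b\|_{s,1}\dd s,\qquad
\zeta:=\Big(\int_0^t\|\hat Z\|_{s,\infty}^2\dd s\Big)^{1/2}
\]
are finite. Then $(X_t^r)_{r\in[0,1]}$ satisfies $(A)$ with $\kappa=C(t^{-k-3/2}\varepsilon+\zeta)$.
\end{prp}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that the right hand side is finite. Mollifying $b_i$ and $Z_i$ in $x$ preserves $(B)$ and does not increase the right hand side. The mollified solutions converge by Gronwall's inequality. By lower semicontinuity, we may therefore assume the smoothness required in Proposition \ref{P}.

Let $\tilde\sigma_i=(2a_i-\lambda^2I)^{1/2}\ge\lambda I$ and $D=\tilde\sigma_1-\tilde\sigma_0$. Then $2(a_1-a_0)=\tilde\sigma_1D+D\tilde\sigma_0$. Taking the Hilbert--Schmidt product with $D$ gives $\|D\|_{HS}\le\lambda^{-1}\|a_1-a_0\|_{HS}$.

Take an optimal coupling $(X_0^0,X_0^1)$ of $\mu,\nu$ and a second Brownian motion $\tilde W$, such that the coupling, $W$ and $\tilde W$ are independent. The process $\int_0^\cdot\sigma_i\dd W$ has the same law as $\lambda W+\int_0^\cdot\tilde\sigma_i\dd\tilde W$. So we may replace \eqref{SDE} by \eqref{INT} with $r=i$ and
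\[
y^i=Y_0^i,\qquad N_s^i=V_0^i+\int_0^s\tilde\sigma_i\dd\tilde W.
\]
Condition on $(X_0^0,X_0^1,\tilde W)$, and apply Proposition \ref{P} and Lemma \ref{L2}. By the convexity of the entropy,
\[
\Ent(P_t^{0,\mu}|P_t^{1,\nu})\le C\big(t^{-2k-3}\,\E\varepsilon^2+\zeta^2\big).
\]
Finally, Doob's inequality gives $\E\|\hat N\|_\infty^2\le2\W_2(\mu,\nu)^2+8\int_0^t\|D\|_{HS}^2\dd s$, and the theorem follows.
\end{proof}

\subsection{Verification of condition $(A)$}

We first record a fact from linear control theory. For $\tau\in(0,1]$ let
\[
Q=\int_0^\tau\frac s\tau\Big(1-\frac s\tau\Big)\e^{sA}BB^*\e^{sA^*}\dd s.
\]

\begin{lem}\label{LG}
The matrix $Q$ is invertible, and for $s\in[0,\tau]$,
\[
\|Q^{-1/2}\|\le C\tau^{-k-1/2},\qquad
\|Q^{-1/2}\e^{sA}B\|+\tau\|Q^{-1/2}\e^{sA}AB\|\le C\tau^{-1/2}.
\]
\end{lem}

\begin{proof}
For $\tau\in[0,1]$, let $\chi_\tau$ be the characteristic polynomial of $\tau A$. A solution of $\chi_\tau(\frac{\dd}{\dd x})q=0$ on $[0,1]$ depends continuously in $C^{d_1}$ on $\tau$ and on its initial data. By homogeneity and the compactness of $[0,1]\times\mathbb S^{d_1-1}$,
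\[
\|q\|_{C^{d_1}}^2\le C\int_0^1x(1-x)q(x)^2\dd x
\]
for all such $q$, uniformly in $\tau$. By the Cayley--Hamilton theorem, this applies to the components of $B^*\e^{x\tau A^*}w$. Hence
\[
\tau^j|B^*(A^*)^j\e^{sA^*}w|\le C\tau^{-1/2}|Q^{1/2}w|,\qquad 0\le j\le d_1,\ s\in[0,\tau].
\]
The rank condition gives $|w|\le C\sum_{j\le k}|B^*(A^*)^jw|$, so the case $s=0$ proves the first bound. The cases $j=0,1$ prove the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
We regard the position as a function of the velocity path. Adapted shifts of $W$ can move the velocity path in any deterministic Lipschitz direction vanishing at time $0$. One such shift cancels the effect of $r$ on $V_t^r$, and a combination of $d_1$ others cancels its effect on $Y_t^r$.

(a) \emph{The directions.} For $v\in\mathscr C$, let $\Phi_s(r,v)$ solve
\[
\Phi_s'=A\Phi_s+Bv_s+b_r(s,\Phi_s,v_s),\qquad\Phi_0=y^r.
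\]
Then $Y^r=\Phi(r,V^r)$, and $\Phi_s$ depends only on $r$ and $v|_{[0,s]}$. The map $\Phi$ is $C^2$ in $(r,v)$, with bounded first and second derivatives.

Let $\tau=t\wedge t_0$, where the constant $t_0\in(0,1]$ is chosen in (b). Thus $\tau\le t\le C\tau$. Put
\[
\psi_s=\frac{t-s}\tau\Big(1-\frac{t-s}\tau\Big)^+,\qquad G_s=Q^{-1/2}\e^{(t-s)A}B,
\]
so that $\int_0^t\psi_sG_sG_s^*\dd s=I$. With $(e_j)$ the canonical basis of $\R^{d_1}$, define the deterministic paths
\[
\varphi_0(s)=\hat N_s-\frac st\hat N_t,\qquad\varphi_j(s)=\psi_sG_s^*e_j,\quad1\le j\le d_1.
\]
All of them vanish at $s=t$. Let $D_\varphi$ be the derivative in $v$ along $\varphi$. Set $\alpha_0=1$, $\alpha_j=0$ for $j\ge1$, and
\[
\partial_j=\alpha_j\partial_r+D_{\varphi_j},\qquad\xi_j(s)=(\partial_j\Phi_s,\varphi_j(s)),\qquad0\le j\le d_1.
\]
With the coefficients evaluated at $(s,\Phi_s,v_s)$, we have
\begin{equation}\label{V1}
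(\partial_j\Phi)'=A\partial_j\Phi+B\varphi_j+\nabla b_r\,\xi_j+\alpha_j\hat b,\qquad\partial_j\Phi_0=\alpha_j(y^1-y^0).
\end{equation}
For $j\ge1$, $\xi_j$ vanishes on $[0,t-\tau]$. Lemma \ref{LG} and Gronwall's inequality give, uniformly in $(s,r,v)$,
\begin{equation}\label{B1}
\begin{gathered}
|\partial_0\Phi|\le C\varepsilon,\qquad|\xi_0|\le C\varepsilon/t,\\
|\partial_j\Phi|\le C\tau^{1/2},\qquad|\xi_j|+\tau|\varphi_j'|\le C\tau^{-1/2}\quad(j\ge1).
\end{gathered}
\end{equation}

(b) \emph{The coefficients.} Let $\Gamma(r,v)$ be the matrix with columns $Q^{-1/2}\partial_j\Phi_t$, $1\le j\le d_1$. For $w\in\R^{d_1}$ put $\bar w_s=\e^{(t-s)A^*}Q^{-1/2}w$. Then $\sum_jw_j\varphi_j=\psi B^*\bar w$, and variation of constants in \eqref{V1} yields
\[
\la\Gamma w,w\ra=\int_{t-\tau}^t\Big\{\psi_s\la(B+\nabla^{(2)}b_r)B^*\bar w_s,\bar w_s\ra+\sum_jw_j\la\nabla^{(1)}b_r\,\partial_j\Phi_s,\bar w_s\ra\Big\}\dd s.
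\]
By \eqref{acc}, the first term contributes at least $(1-\delta)\int\psi_s|G_s^*w|^2\dd s=(1-\delta)|w|^2$. The second term vanishes if $k\ge1$. If $k=0$, then $|\bar w_s|\le C\tau^{-1/2}|w|$, so it contributes at most $C\tau|w|^2$ in absolute value, with $C$ independent of $t_0$. Choose $t_0$ with $Ct_0\le(1-\delta)/2$. Then $\|\Gamma^{-1}\|\le2/(1-\delta)$, and $\theta(r,v):=\Gamma^{-1}Q^{-1/2}\partial_0\Phi_t$ satisfies
\begin{equation}\label{TH}
\partial_0\Phi_t=\sum_{j=1}^{d_1}\theta_j\,\partial_j\Phi_t,\qquad|\theta|\le C\tau^{-k-1/2}\varepsilon.
\end{equation}
Moreover, $\theta$ is $C^1$ with bounded derivative.

(c) \emph{Integration by parts.} Fix $r\in(0,1)$ and evaluate all functionals at $(r,V^r)$. Define the adapted processes
\[
\lambda u_j=(\varphi_j-\alpha_j\hat N)'-\alpha_j\hat Z(s,X_s^r)-\nabla Z_r(s,X_s^r)\,\xi_j,\qquad0\le j\le d_1.
\]
Here $\varphi_j-\alpha_j\hat N$ is Lipschitz and vanishes at $0$. Let $M_j=\int_0^t\la u_j,\dd W\ra$. By \eqref{B1},
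\begin{equation}\label{B2}
\int_0^t|u_0|^2\dd s\le C(t^{-3}\varepsilon^2+\zeta^2),\qquad\int_0^t|u_j|^2\dd s\le C\tau^{-2}\quad(j\ge1).
\end{equation}
The solution $V^r$ of \eqref{INT} is, path by path, a $C^1$ function of $(r,W)$ with bounded derivative. Its derivative $\dot V$ in the direction $(\alpha_j,\int_0^\cdot u_j\dd s)$ is the unique solution of
\[
\dot V_s=\alpha_j\hat N_s+\int_0^s\big\{\alpha_j\hat Z+\nabla Z_r\,(\alpha_j\partial_r\Phi+D_{\dot V}\Phi,\dot V)+\lambda u_j\big\}\dd l.
\]
By the choice of $u_j$, this solution is $\dot V=\varphi_j$.

Let $F(r,v)$ be bounded and $C^1$ with bounded derivative, and put $\tilde F(r,W)=F(r,V^r)$. By \eqref{B2} and Girsanov's theorem, for small $h\in\R$,
\[
\E\tilde F(r+h\alpha_j,W)=\E\Big[\tilde F\Big(r+h\alpha_j,W+h\int_0^\cdot u_j\dd s\Big)\e^{-hM_j-\frac{h^2}2\int_0^t|u_j|^2\dd s}\Big].
\]
Differentiating at $h=0$ gives
\begin{equation}\label{IBP}
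\alpha_j\frac{\dd}{\dd r}\E F=\E[\partial_jF]-\E[FM_j],\qquad0\le j\le d_1.
\end{equation}
Now take $F=f(\Phi_t(r,v),v_t)$ with $f\in C_b^1$. Since $\varphi_j(t)=0$, we have $\partial_jF=\la\nabla^{(1)}f,\partial_j\Phi_t\ra$. Hence \eqref{TH} gives
\[
\partial_0F=\sum_{j\ge1}\theta_j\partial_jF=\sum_{j\ge1}\{\partial_j(\theta_jF)-F\partial_j\theta_j\}.
\]
Apply \eqref{IBP} to $F$ with $j=0$, and to $\theta_jF$ with $j\ge1$. We obtain
\begin{equation}\label{S}
\frac{\dd}{\dd r}\E f(X_t^r)=\E[f(X_t^r)S_r],\qquad S_r=\sum_{j=1}^{d_1}(\theta_jM_j-\partial_j\theta_j)-M_0.
\end{equation}

(d) \emph{The size of $S_r$.} It remains to bound $\partial_j\theta$ for $j\ge1$. Differentiating the identity in \eqref{TH} gives
\[
\Gamma\partial_j\theta=Q^{-1/2}H_t,\qquad H_s:=\partial_j\partial_0\Phi_s-\sum_{i\ge1}\theta_i\,\partial_j\partial_i\Phi_s.
\]
By \eqref{V1}, $H$ vanishes on $[0,t-\tau]$ and solves $H'=AH+R$, where
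\[
R=\nabla^{(1)}b_r\,H+\nabla^2b_r\Big(\xi_j,\ \xi_0-\sum_{i\ge1}\theta_i\xi_i\Big)+\nabla\hat b\,\xi_j.
\]
By \eqref{B1} and \eqref{TH}, $|\xi_0-\sum_i\theta_i\xi_i|\le C\tau^{-k-1}\varepsilon$. So the last two terms have $L^1$ norm at most $C\tau^{-k-1/2}\varepsilon$ on $[t-\tau,t]$. By Gronwall's inequality, the same bound holds for $R$.

We claim that $R$ takes values in the range of $B$. This is trivial if $k=0$. If $k\ge1$, replace $w$ in \eqref{acc} by $w+cw'$, with $w'\in\ker B^*$ and $c\in\R$ arbitrary. This shows that $\la\nabla^{(2)}b_i\,B^*w,w'\ra=0$. Thus $\nabla^{(2)}b_i(s,x)B^*w$ lies in the range of $B$ for all $x$, and so do its derivatives in $x$. Since $\nabla^{(1)}b_i=0$ and $\varphi_j$ takes values in the range of $B^*$, the claim follows.

With $B^+$ the pseudo-inverse of $B$, Lemma \ref{LG} now gives
\[
|\partial_j\theta|\le C|Q^{-1/2}H_t|=C\Big|\int_{t-\tau}^tG_sB^+R_s\dd s\Big|\le C\tau^{-k-1}\varepsilon.
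\]
An It\^o integral $M$ with quadratic variation at most $q^2$ satisfies $\E\e^{cM}\le\e^{c^2q^2/2}$ for all $c\in\R$, and hence $\|M\|_{L^p}\le Cq\sqrt p$. Therefore \eqref{TH}, \eqref{B2} and \eqref{S} yield
\[
\|S_r\|_{L^p}\le C\sqrt p\,\big(\tau^{-k-3/2}\varepsilon+\tau^{-k-1}\varepsilon+t^{-3/2}\varepsilon+\zeta\big)\le C\sqrt p\,\big(t^{-k-3/2}\varepsilon+\zeta\big).\qedhere
\]
\end{proof}

\begin{rem}\label{R3}
(1) For $b_0=b_1$, Theorem \ref{T3} implies the bound in the last display of the proof of \cite[Corollary 3.2]{QRW}. There $\W_2(\mu,\nu)^2$ has a weight of order $t^{-4k-3}$, and $\|a_1(s)-a_0(s)\|^2$ has a weight of order at least $t^{-4k-1}$ on all of $[0,t]$. We do not need the Lipschitz continuity of $\nabla Z_i$ assumed there.

The printed statement of that corollary omits the integral of $\|a_1-a_0\|^2$ over an initial time interval, and it requires only $a_1$ (in our notation) to be invertible. Both points need correction. Take $d_1=d_2=1$, $B=\sigma_1=1$, $A=b_i=Z_i=0$ and $\mu=\nu=\delta_0$. The entropy is infinite if $\sigma_0=0$. It is positive if $\sigma_0=2$ on the omitted interval and $\sigma_0=1$ afterwards.

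(2) The exponent $2k+3$ is optimal when $k$ is the least index in the rank condition. Take $b_i=Z_i=0$ and $\sigma_i=I$, and choose $w\ne0$ with $B^*(A^*)^jw=0$ for $j<k$. For a deterministic initial point, $\la w,Y_t\ra$ is Gaussian with variance $O(t^{2k+3})$. Moving that point by $(w,0)$ moves the mean by $|w|^2+O(t)$.
\end{rem}

\section{Distribution dependent stochastic Hamiltonian system}

Consider the following equation for $X_s=(Y_s,V_s)$:
\begin{equation}\label{MV}
\begin{cases}
\dd Y_s=\{AY_s+BV_s+b(s,X_s,\Law_{X_s})\}\dd s,\\
\dd V_s=Z(s,X_s,\Law_{X_s})\dd s+\sigma(s,\Law_{X_s})\dd W_s.
\end{cases}
\end{equation}
The coefficients are measurable and satisfy the following assumption.
\begin{enumerate}
\item[$(C)$] For every $\mu\in\mathscr P_2$, the coefficients $b(\cdot,\cdot,\mu)$, $Z(\cdot,\cdot,\mu)$ and $\sigma(\cdot,\mu)$ satisfy $(B)$, with constants independent of $\mu$. Moreover $\|\sigma\|\le K$, and $b$, $\nabla b$, $Z$, $\sigma$ are $K$-Lipschitz in $\mu$ with respect to $\W_2$, uniformly in $(s,x)$.
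\end{enumerate}
The coefficients are then globally Lipschitz in $(x,\mu)$, so \eqref{MV} is well-posed for distributions in $\mathscr P_2$; see \cite[Theorem 2.1]{W18}. Let $P_s^*\mu$ be the law of the solution with initial law $\mu$. Gronwall's inequality, applied to two solutions driven by the same Brownian motion, gives
\begin{equation}\label{WS}
\W_2(P_s^*\mu,P_s^*\nu)\le C\,\W_2(\mu,\nu),\qquad s\in[0,T].
\end{equation}

\begin{thm}\label{T4}
Assume $(C)$.
\begin{enumerate}
\item[$(1)$] For all $t\in(0,T]$ and $\mu,\nu\in\mathscr P_2$,
\begin{equation}\label{EC}
\Ent(P_t^*\mu|P_t^*\nu)\le\frac C{t^{2k+3}}\W_2(\mu,\nu)^2.
\end{equation}
\item[$(2)$] Suppose that the coefficients do not depend on time, and that for some $c',\gamma>0$,
\[
\W_2(P_t^*\mu,P_t^*\nu)^2\le c'\e^{-\gamma t}\W_2(\mu,\nu)^2,\qquad t\ge0,\ \mu,\nu\in\mathscr P_2.
\]
Then $P_t^*$ has a unique invariant probability measure $\bar\mu\in\mathscr P_2$, and
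\[
\Ent(P_t^*\mu|\bar\mu)\le Cc'\e^{-\gamma(t-1)}\W_2(\mu,\bar\mu)^2,\qquad t\ge1,\ \mu\in\mathscr P_2.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Obtain $(b_0,Z_0,\sigma_0)$ and $(b_1,Z_1,\sigma_1)$ by inserting $P_s^*\mu$ and $P_s^*\nu$, respectively, into the coefficients. By $(C)$ and \eqref{WS}, each of $\|\hat b\|_{s,1}$, $\|\hat Z\|_{s,\infty}$ and $\|a_1(s)-a_0(s)\|$ is at most $C\W_2(\mu,\nu)$. So Theorem \ref{T3} gives \eqref{EC}.

(2) For large $t_1$, the map $P_{t_1}^*$ is a strict contraction of the complete space $\mathscr P_2$. Its unique fixed point $\bar\mu$ is invariant, because each $P_t^*\bar\mu$ is also a fixed point. Now apply \eqref{EC} at time $1$ to $P_{t-1}^*\mu$ and $\bar\mu$.
\end{proof}

\begin{rem}\label{R4}
In \cite{QRW}, Theorem 4.1 is deduced from Corollary 3.2 by freezing the law in $Z$ and $\sigma$. It is thus proved there for $b$ independent of the law and subject to the alternative in $(B)$\,1), and for $Z$ Lipschitz in $(x,\mu)$. (The Lipschitz conditions displayed in $(C_1)$ of that paper have $b$ in place of $Z$.) Condition $(C)$ contains this setting, and \eqref{EC} implies both estimates of that theorem, since $2k+3\le(4k+1)(4k+3)$. Assertion (2) is printed there for $t\ge0$, but it fails at $t=0$ for Dirac measures; for $0<t<1$ one uses \eqref{EC}.

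The following two examples show that our conditions on $b$ cannot be dropped. In both, $Z=0$, $\sigma=1$ and $d_2=1$.

(1) \emph{The alternative in $(B)$\,1).} Let $d_1=2$, $Ay=(y_2,0)$ and $B=(0,1)^*$, so that $k=1$. Let $b$ be a smooth, compactly supported function of $y=x^{(1)}$ with $b(y)=-Ay$ for $|y|\le1$. If $X_0=(c,0,0)$ with $|c|<1/2$, the first coordinate of $X_t$ has an atom at $c$. Hence $\Ent(P_t^*\delta_{(c,0,0)}|P_t^*\delta_0)=\infty$ for all but countably many such $c$.

(2) \emph{The Lipschitz continuity of $\nabla b$ in $\mu$.} Let $d_1=1$, $A=0$ and $B=T=1$. Let $m(\mu)$ be the mean of $x^{(2)}$ under $\mu$; it is constant along solutions. Take a smooth $\chi$ supported in $(\frac12,2)$ with $0\le\chi\le1=\chi(1)$, and set
\[
b(s,x,\mu)=\sum_{n\ge2}\chi(4^nm(\mu))\,4^{-n}\sin\big(2^n\{x^{(1)}+(1-s)x^{(2)}\}\big).
\]
All other parts of $(C)$ hold. Put $\omega=2^n$, $\mu=\delta_{(0,\omega^{-2})}$ and $\nu=\delta_0$. Starting from $\nu$, we have $\E\cos(\omega Y_1)=\e^{-\omega^2/6}$. Starting from $\mu$, the process $U_s=Y_s+(1-s)V_s$ solves $\dd U_s=\omega^{-2}\sin(\omega U_s)\dd s+(1-s)\dd W_s$, so It\^o's formula gives
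\[
\E\cos(\omega Y_1)\le\e^{-\omega^2/6}-\frac1\omega\int_0^1\e^{-\omega^2(1-s)^3/6}\,\E\sin^2(\omega U_s)\dd s.
\]
For $s\ge\frac12$, $\omega U_s$ is within $\omega^{-1}$ of a Gaussian variable with variance of order $\omega^2$. Thus $\E\sin^2(\omega U_s)\ge\frac14$ for large $\omega$. By Pinsker's inequality, $\Ent(P_1^*\mu|P_1^*\nu)\ge c\,\omega^{-10/3}$ for some $c>0$, whereas $\W_2(\mu,\nu)^2=\omega^{-4}$.
\end{rem}

\section{The abstract entropy inequality}

Let $X^0,X^1$ be diffusion processes on $\R^d$ with generators $L_s^i=\operatorname{tr}\{a_i(s,\cdot)\nabla^2\}+Z_i(s,\cdot)\cdot\nabla$, where $a_i$ may be degenerate. Let $P_{s,t}$ be the semigroup of $X^1$. As in \cite[Section 2]{QRW}, the equations are well-posed, the coefficients are regular enough for It\^o's formula to be used under the expectation, and the following conditions hold.
\begin{enumerate}
\item[$(D_1)$] $P_{s,t}C_b^2\subset C_b^2$, and $\partial_sP_{s,t}f=-L_s^1P_{s,t}f$ for $f\in C_b^2$.
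\item[$(D_2)$] $a_0-a_1$ is differentiable in $x$, and there is a measurable function $H$ such that
\[
\big|\E\operatorname{div}\{(a_0-a_1)\nabla f\}(X_s^0)\big|\le H(s)\big(\E|a_1^{1/2}\nabla f|^2(X_s^0)\big)^{1/2},\qquad f\in C_b^2.
\]
\end{enumerate}
Put
\[
m(s)=H(s)+\sup_x\inf\big\{|w|:\ a_1(s,x)^{1/2}w=\{Z_0-Z_1-\operatorname{div}(a_0-a_1)\}(s,x)\big\}.
\]

\begin{prp}\label{P5}
Let $0\le t_0<t$, $p\ge1$ and $\eta\ge0$. Suppose that either
\begin{enumerate}
\item[\rm(i)] $t_0=0$, $p=1$ and $X_0^0=X_0^1$, or
\item[\rm(ii)] $(P_{t_0,t}f(x))^p\le P_{t_0,t}f^p(y)\,\e^{\eta|x-y|^2}$ for all $x,y$ and all bounded measurable $f\ge0$.
\end{enumerate}
Then
\[
\Ent(\Law_{X_t^0}|\Law_{X_t^1})\le\frac p4\int_{t_0}^tm(s)^2\dd s+\eta\,\E|X_{t_0}^0-X_{t_0}^1|^2.
\]
\end{prp}

\begin{proof}
For $g\in C_b^2$ let $u_s=\log P_{s,t}\e^{g/p}$ and $z_s^2=\E|a_1^{1/2}\nabla u_s|^2(X_s^0)$. By $(D_1)$, $(\partial_s+L_s^1)u_s=-|a_1^{1/2}\nabla u_s|^2$. Also,
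\[
(L_s^0-L_s^1)u_s=\operatorname{div}\{(a_0-a_1)\nabla u_s\}+\la Z_0-Z_1-\operatorname{div}(a_0-a_1),\nabla u_s\ra.
\]
Hence $(D_2)$ gives $\frac{\dd}{\dd s}\E u_s(X_s^0)\le m(s)z_s-z_s^2\le m(s)^2/4$, and so
\[
\E g(X_t^0)\le p\,\E u_{t_0}(X_{t_0}^0)+\frac p4\int_{t_0}^tm(s)^2\dd s.
\]
In either case, $p\,u_{t_0}(X_{t_0}^0)\le\log P_{t_0,t}\e^g(X_{t_0}^1)+\eta|X_{t_0}^0-X_{t_0}^1|^2$. By Jensen's inequality, the expectation of the logarithm is at most $\log\E\e^{g(X_t^1)}$. Now apply \eqref{DV}.
\end{proof}

Case (i) is \cite[Theorem 2.1]{QRW}, and the computation for it is the one given there. Case (ii) needs only a second moment, because the logarithm is taken before the expectation, and it uses no intermediate process. For Dirac initial laws and $p>1$, Jensen's inequality bounds its last term by $(p-1)\log\E\exp\{\frac\eta{p-1}|X_{t_0}^0-X_{t_0}^1|^2\}$. Together with the convexity of the entropy, this gives the bi-coupling estimate \cite[Corollary 2.2]{QRW}.

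\end{document}
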